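\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\g}{\gamma}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\HH{\mathbb H}
\newcommand\bS{\mathbb S}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\dt{\operatorname{DT}}
\newcommand\Log{\operatorname{Log}}
\newcommand\End{\operatorname{End}}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand{\del}{\partial}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Exact large rank limits for BPS structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

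\begin{document}

\begin{abstract}
Scalise and Stoppa recovered the solution to the Riemann-Hilbert problem of a finite, uncoupled BPS structure from flat bundles of finite rank, as the leading term of a weak coupling expansion. We prove that no such expansion is needed. The flat sections themselves converge to the solution, at every coupling and every unitary constant term, and we find the exact rate. For generic finite coupled structures the same truncations diverge. Using spin matrices we construct different finite rank connections, for every convergent BPS structure, coupled or infinite. At large radius their flat sections converge to a solution of the Riemann-Hilbert problem in the form of Gaiotto, Moore and Neitzke.
\end{abstract}

\maketitle

\section{Introduction and main results}

We begin by stating our results and comparing them with earlier work. Definitions and conventions are collected in Section \ref{backSec}.

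The Donaldson-Thomas invariants of a Calabi-Yau threefold, for a fixed stability condition, are axiomatised by a BPS structure $(\Gamma,Z,\Omega)$ \cite{bridRH,ks}. Such a structure defines a Riemann-Hilbert (RH) problem for maps from $\C^*$ to a twisted torus $\T$, depending on a constant term $\xi\in\T$. The problem was introduced by Gaiotto, Moore and Neitzke \cite{gmn}, and its conformal limit was studied by Gaiotto \cite{gaiotto} and Bridgeland \cite{bridRH}. It resembles the inverse monodromy problem for a linear differential equation, but its structure group is infinite dimensional. Our subject is whether it is a limit of finite dimensional problems.

Write $\T_c\subset\T$ for the compact torus, $\HH_\ell$ for the open half-plane centred on a ray $\ell$, and
\[
\Lambda(w,\eta)=\frac{e^{w}\,\Gamma(w+\eta)}{\sqrt{2\pi}\,w^{w+\eta-1/2}},\qquad w\in\C\setminus\R_{\le0},\quad 0\le\eta<1 .
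\]

\begin{thm}[Bridgeland \cite{bridRH}, Barbieri \cite{barbieri}]\label{knownThm}
Let $(\Gamma,Z,\Omega)$ be finite, integral and uncoupled. Let $\xi\in\T_c$ and write $\xi(\g)=e^{-2\pi i\eta_\g}$ with $0\le\eta_\g<1$. The RH problem is solved by the functions
\begin{equation}\label{Psi}
\Psi_{\ell,\beta}(t,\xi)=\prod_{\g\,|\,\Im(Z(\g)/\ell)>0}\Lambda\Big(\frac{Z(\g)}{2\pi i t},\eta_\g\Big)^{\Omega(\g)\bra\beta,\g\ket},
\end{equation}
where $\beta\in\Gamma$, the ray $\ell$ is not active, and $t\in\HH_\ell$.
\end{thm}

We define powers of $\Lambda$ by the branch of $\log\Lambda$ vanishing at infinity. Then \eqref{Psi} makes sense without integrality, which we never assume below.

A variation of uncoupled BPS structure also defines a Frobenius bundle $K$ of infinite rank, with frame $x_\alpha$, $\alpha\in\Gamma$ \cite{AnnaJ}. For finite $\Delta\subset\Gamma$ its structure can be projected to the subbundle $K_\Delta$ spanned by the $x_\alpha$, $\alpha\in\Delta$. This gives a meromorphic connection of finite rank,
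\begin{equation}\label{conn}
\nabla_\Delta=d-\Big(\frac{U}{t^2}+\frac{\lambda V_\Delta}{t}\Big)dt .
\end{equation}
Here $\lambda\in\C$ is a coupling constant, and $\lambda=1$ is the undeformed value.

Scalise and Stoppa \cite{ss} consider direct sums of $N$ rank $2$ bundles $K_\Delta$, their simple oscillators, at a small imaginary coupling $\hbar$. Their main theorem concerns the case when $\xi(\g)=1$ for all active $\g$. It recovers $\log\Psi_{\ell,\beta}$, on a subsector of $\HH_\ell$, as the $N\to\infty$ limit of the coefficient of $\hbar$ in a weighted sum of matrix entries of logarithms of flat sections. They ask about the higher order terms. Other work has enlarged the class of RH problems with explicit solutions \cite{ap,barbieri,bridRH2,stoppa}, but we know of no stronger result on the large rank limit.

Our first theorem removes the expansion in the coupling, together with the logarithms and the weights. Let $\psi^\Delta_{\ell,\beta}(t)e^{-Z(\beta)/t}$ be the canonical flat section of \eqref{conn} on $\HH_\ell$, with $\psi^\Delta_{\ell,\beta}(t)\to x_\beta$ as $t\to0$. We regard $\psi^\Delta_{\ell,\beta}(t)$ as an element of $l^1(\Gamma)$, and so as a function on $\T_c$. An \emph{exhaustion} is an increasing sequence of finite sets $\Delta_N\ni\beta$ with union $\Gamma$.

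\begin{thm}\label{thmA}
Let $(\Gamma,Z,\Omega)$ be finite and uncoupled. Fix $\beta\in\Gamma$, a non-active ray $\ell$ and $\rho>0$. There is an open disc $D\subset\HH_\ell$, with $0\in\del D$, such that for every exhaustion the sequence $\psi^{\Delta_N}_{\ell,\beta}(t)$ converges in $l^1(\Gamma)$, uniformly for $t\in D$ and $|\lambda|\le\rho$. For all $\xi\in\T_c$,
\[
\lim_{N\to\infty}\psi^{\Delta_N}_{\ell,\beta}(t)(\xi)=\Psi_{\ell,\beta}(t,\xi)^{\lambda}\,\xi(\beta).
\]
\end{thm}

The group $Z(\Gamma)$ may be dense in $\C$, so the eigenvalues of $U$ and the Stokes rays may accumulate everywhere. No Diophantine condition is required.

For a suitable choice of bundles we obtain the whole half-plane. Let $\pm\g_1,\dots,\pm\g_r$ be the active classes. In Section \ref{chainSec} we define a bundle $K_{\beta,N}$ of rank $(2N+1)^r$ with a map to $K$. If the $\g_p$ are linearly independent, it is the subbundle $K_\Delta$ for the box $\Delta=\{\beta+\sum k_p\g_p\,|\,|k_p|\le N\}$. Write $\Psi^N_{\ell,\beta}(t,\xi)\,\xi(\beta)$ for the value at $\xi$ of its normalised flat section.

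\begin{thm}\label{thmB}
For a framed variation of finite, uncoupled BPS structure, each $K_{\beta,N}$ is a Frobenius bundle. For every non-active ray $\ell$ and every $\xi\in\T_c$,
\[
\frac{\Psi^N_{\ell,\beta}(t,\xi)}{\Psi_{\ell,\beta}(t,\xi)^{\lambda}}
=1+\frac{\lambda t}{2\pi i N}\sum_{\g\text{ active},\ \xi(\g)=1}\frac{\Omega(\g)\bra\beta,\g\ket}{Z(\g)}+O(N^{-3/2}),
\]
locally uniformly in $(t,\lambda)\in\HH_\ell\times\C$. The left hand side is $1+O(N^{-1})$ uniformly in $\xi\in\T_c$.
\end{thm}

When $\xi(\g)=1$ for active $\g$, the coefficient of $\lambda$ in this limit is the series of exponential integrals summed in \cite{ss}. It is suggested there that the double sine functions found in \cite{bridRH2} for the resolved conifold should arise from a similar limit. For the solution of the RH problem we have the following.

\begin{cor}\label{conifoldCor}
Bridgeland's solution to the RH problem of the resolved conifold is, on each half-plane $\HH_\ell$, a locally uniform limit of normalised flat sections of finite rank Frobenius bundles, taken at $\lambda=1$ and evaluated at the constant term.
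\end{cor}

One would like Theorem \ref{thmA} to hold on the whole half-plane, and for coupled structures. Both extensions are false. In the coupled case the residue in \eqref{conn} becomes a power series in $\lambda$, given by Joyce's generating function \cite{joy}, and the limit already fails at second order.

\begin{thm}\label{thmC}\mbox{}
\begin{enumerate}
\item There are a finite uncoupled BPS structure, a choice of $\beta$ and $\ell$, and an exhaustion, such that the sequence $\psi^{\Delta_N}_{\ell,\beta}$ is not locally bounded on $\HH_\ell\times\C$.
\item Suppose a finite BPS structure has active classes $\g,\g'$ such that $\bra\g,\g'\ket\ne0$ and $Z(\g')/Z(\g)$ is neither real nor algebraic. Let $\bra\beta,\g\ket\neq0$. Then for every exhaustion, every non-active $\ell$ and every $t\in\HH_\ell$, the $l^1$ norm of the coefficient of $\lambda^2$ in $\psi^{\Delta_N}_{\ell,\beta}(t)$ tends to infinity.
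\end{enumerate}
\end{thm}

So at a very general point of a miniversal variation of finite BPS structure, the limit in Theorem \ref{thmA} exists for all $\beta$ if and only if the structure is uncoupled.

Nevertheless coupled structures do have an exact large rank limit. Two changes are involved. First, we truncate the Stokes factors instead of the connection, and we do so by replacing the shift operators on $\Gamma\cong\Z^d$ with spin $N$ matrices. This gives explicit unipotent operators $S^N_\ell$ on the span $K_N$ of the $x_\alpha$, $\alpha\in[-N,N]^d$. Second, we use the RH problem of \cite{gmn}, before the conformal limit. It has the same jumps and the same normalisation at $t=0$, but the exponent $Z/t$ is replaced by
\[
\Theta=Z/t+R^2\bar Z\,t .
\]
We call it the RH problem of radius $R$ (Definition \ref{radiusDef}).

\begin{thm}\label{thmD}
Let $(\Gamma,Z,\Omega)$ be any convergent BPS structure. There is $R_0$, independent of $N$, such that the following hold for $R\ge R_0$.
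\begin{enumerate}
\item For every $N\ge1$ the linear RH problem of radius $R$ with Stokes factors $S^N_\ell$ has a unique solution $\Psi^Ne^{-\Theta}$. It is flat for a connection on $K_N$ of the form
\begin{equation}\label{ttconn}
d-\Big(\frac U{t^2}+\frac{V_N}{t}+W_N\Big)dt,\qquad V_N^T=-V_N,\quad W_N^T=W_N .
\end{equation}
\item For $\xi\in\T_c$ the RH problem of radius $R$ of $(\Gamma,Z,\Omega)$ has a solution $X(t,\xi)$ such that, whenever $x_\beta\in K_N$,
\[
\big|(\Psi^N(t)x_\beta)(\xi)-e^{\Theta(\beta)}x_\beta(X(t,\xi))\big|\le C_\beta N^{-2}.
\]
The constant $C_\beta$ does not depend on $N$, $t$, $\xi$ or $R$.
\item Consider a framed variation with a basis $e_j$ such that $\Im Z(e_j)>0$ and all active classes lie in $\pm\sum\Z_{\ge0}e_j$, as for a quiver with potential. Then the $S^N_\ell$ built from this basis satisfy the wall-crossing formula, for every $N$.
\end{enumerate}
\end{thm}

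\begin{rmk}
Connections of the form \eqref{ttconn} are those of $tt^*$ geometry \cite{dubrovin}. The construction of $X$ by iteration at large radius goes back to \cite{gmn} (see also \cite{AnnaJ,fgs}), and approximating a Poisson algebra by spin matrices is an idea of Hoppe \cite{hoppe}. A different passage to finite rank, through jets, is studied in \cite{AnnaTomJ}. What is new in Theorem \ref{thmD} is the solvability of all the finite rank problems at one radius, and their convergence. The logarithms of their jumps are typically of size $N$, so they are not small norm problems.
\end{rmk}

\begin{rmk}
We do not take the limit $R\to0$ in Theorem \ref{thmD}. In particular, for coupled structures we do not construct solutions with polynomial growth at infinity.
\end{rmk}

\noindent\textbf{Plan of the paper.} Section \ref{backSec} fixes conventions. Theorem \ref{thmA} is proved in Section \ref{pathSec}, Theorem \ref{thmB} and its Corollary in Section \ref{chainSec}, and Theorem \ref{thmC} in Section \ref{obstrSec}. Section \ref{coupledSec} proves Theorem \ref{thmD} and depends only on Section \ref{backSec}.

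\section{BPS structures and flat sections}\label{backSec}

\begin{definition}[\cite{bridRH} Section 2]
A \emph{BPS structure} consists of a lattice $\Gamma\cong\Z^d$ with an integral skew form $\bra-,-\ket$, a homomorphism $Z\colon\Gamma\to\C$ and an even function $\Omega\colon\Gamma\to\Q$. Classes with $\Omega(\g)\ne0$, and their rays $\R_{>0}Z(\g)$, are called \emph{active}. One requires the support property: $|Z(\g)|>c\|\g\|$ for all active $\g$ and some $c>0$. The structure is \emph{finite} if it has finitely many active classes, \emph{uncoupled} if these pair to zero with each other, and \emph{convergent} if $\sum|\Omega(\g)|e^{-R|Z(\g)|}<\infty$ for some $R$.
\end{definition}

Set $\dt(\alpha)=\sum_{k\g=\alpha,\,k\geq1}\Omega(\g)/k^2$. The twisted torus $\T$ has coordinate ring $\C[\Gamma]=\bigoplus\C x_\alpha$, with product and Poisson bracket
\[
x_\alpha x_\beta=(-1)^{\bra\alpha,\beta\ket}x_{\alpha+\beta},\qquad [x_\alpha,x_\beta]=\bra\alpha,\beta\ket x_\alpha x_\beta .
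\]
We write $\xi(\alpha)=x_\alpha(\xi)$, and $\T_c$ is the locus where all $|x_\alpha|=1$. The completion $l^1(\Gamma)$ is a Banach algebra of functions on $\T_c$.

The \emph{BPS automorphism} $\bS_\ell$ is the time $1$ flow of the vector field $[-,\sum_{Z(\alpha)\in\ell}\dt(\alpha)x_\alpha]$, where this is defined. For an acute sector $\Xi$, the map $\bS(\Xi)$ applies the $\bS_\ell$, $\ell\subset\Xi$, one after the other in clockwise order. If there are infinitely many active rays one takes the limit over finite sets of them. In a \emph{framed variation} the lattice is fixed, $Z$ varies holomorphically, and the wall-crossing formula holds: $\bS(\Xi)$ is constant, as a formal automorphism, while $\del\Xi$ stays non-active. The variation is \emph{miniversal} if $Z$ gives local coordinates on the base. In the uncoupled case $\Omega$ is constant.

The \emph{RH problem} of \cite{bridRH} asks for holomorphic maps $X_\ell\colon\HH_\ell\to\T$, one for each non-active ray, with the following properties. Write $x_\beta(X_\ell)=e^{-Z(\beta)/t}\,\Psi_{\ell,\beta}\,\xi(\beta)$.
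\begin{enumerate}
\item[(a)] If $\ell_1,\ell_2$ bound an acute sector $\Xi$ in clockwise order, then $X_{\ell_2}=\bS(\Xi)\circ X_{\ell_1}$ for small $t\in\HH_{\ell_1}\cap\HH_{\ell_2}$.
\item[(b)] $\Psi_{\ell,\beta}\to1$ as $t\to0$.
\item[(c)] $\Psi_{\ell,\beta}^{\pm1}$ has polynomial growth as $t\to\infty$.
\end{enumerate}

\begin{definition}[\cite{hert}]
A \emph{Frobenius bundle} is a holomorphic bundle with a flat connection $\nabla^r$, a Higgs field $C$, endomorphisms $\mathcal U,\mathcal V$ and a flat nondegenerate symmetric form, for which $C,\mathcal U$ are symmetric and $\mathcal V$ is skew, such that
\[
\nabla^rC=0,\quad [C,\mathcal U]=0,\quad\nabla^r\mathcal V=0,\quad\nabla^r\mathcal U-[C,\mathcal V]+C=0 .
\]
\end{definition}

Put $f^\alpha=\dt(\alpha)/2\pi i$ and $f_1=\sum f^\alpha x_\alpha$. Define $Ux_\alpha=Z(\alpha)x_\alpha$ and $V=[-,f_1]$. In the uncoupled case the bundle $K$ has orthonormal frame $x_\alpha$ and
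\[
\mathcal U=U,\quad C=-dU,\quad\mathcal V=\lambda V,\quad \nabla^r=d+\lambda\sum_\alpha[-,f^\alpha x_\alpha]\,d\log Z(\alpha).
\]
The matrix $V_\Delta$ in \eqref{conn} is the compression of $V$ to $K_\Delta$. Our signs are chosen to match \cite{bridRH,btl}. The connection of \cite{ss} is obtained by $t\mapsto-t$, with $\lambda=-i\hbar$, or $\lambda=-1$ before deformation.

In the coupled case $\lambda V$ is replaced by $[-,\lambda f_1+\lambda^2f_2+\cdots]$, Joyce's series for the invariants $\lambda\dt$ \cite{joy,btl}. We only need the term
\begin{equation}\label{f2}
f_2=\frac12\sum_{\alpha_1,\alpha_2}J(Z(\alpha_1),Z(\alpha_2))\,f^{\alpha_1}f^{\alpha_2}[x_{\alpha_1},x_{\alpha_2}],
\end{equation}
where $J(z_1,z_2)=\Log(-z_2/z_1)$ is the principal value, replaced by its real part on the cut.

\begin{rmk}
Even in the uncoupled case not every $K_\Delta$ is Frobenius, contrary to a statement in the first version of \cite{ss}. Take a miniversal variation with independent active classes $\pm\g_1,\pm\g_2$, both pairing nontrivially with $\beta$, and $\Delta=\{\beta,\beta+\g_1,\beta+\g_1+\g_2\}$. A corner entry of the curvature is then a nonzero multiple of $\lambda^2d\log Z(\g_1)\wedge d\log Z(\g_2)$. Theorem \ref{thmA} does not use flatness in $Z$, and for Theorem \ref{thmB} we check it directly.
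\end{rmk}

We use the following classical result, in the form given in \cite[Section 2]{btl}. Let $U$ be a diagonal matrix with entries $u_j$, and let $M$ satisfy $M_{jk}=0$ whenever $u_j=u_k$. If the ray $\ell$ contains no $u_j-u_k$, then $Y'=(U/t^2+M/t)Y$ has a unique fundamental solution on $\HH_\ell$ with $Ye^{U/t}\to1$ as $t\to0$. It is called \emph{canonical}, and it only changes by analytic continuation while $\ell$ moves among such rays. If $\ell$ does contain some $u_j-u_k$, we rotate it slightly anticlockwise and continue the resulting solution to $\HH_\ell$. For \eqref{conn} we set $\psi^\Delta_{\ell,\beta}=Ye^{U/t}x_\beta$.

Now let the structure be finite and uncoupled, and fix $\beta$. For $\alpha$ in the span of the active classes we have
\begin{equation}\label{mult}
V(x_\alpha x_\beta)=v\,x_\alpha x_\beta,\qquad v=\sum_\alpha v_\alpha x_\alpha=\sum_{p=1}^r\frac{\Omega(\g_p)\bra\beta,\g_p\ket}{2\pi i}\sum_{k\ne0}\frac{x_{k\g_p}}{k}.
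\end{equation}
Given a non-active ray $\ell$, we choose the signs of the $\g_p$ so that $\Im(Z(\g_p)/\ell)>0$.

\begin{lem}\label{binet}
For $t\in\HH_\ell$ and $\xi\in\T_c$,
\[
\log\Psi_{\ell,\beta}(t,\xi)=\sum_\alpha v_\alpha\,\xi(\alpha)\int_\ell\frac{e^{-s/t}\,ds}{s-Z(\alpha)} .
\]
\end{lem}

\begin{proof}
It is enough to treat one class $\g=\g_p$. Rotate $\ell$ to the ray $s=\sigma Z(\g)/2\pi i$, $\sigma>0$, which crosses no pole. Put $w=Z(\g)/2\pi it$ and $\eta=\eta_\g$. By analytic continuation we may assume $\Re w>0$. The right hand side is then $\Omega(\g)\bra\beta,\g\ket$ times the integral against $e^{-w\sigma}d\sigma$ of
\[
\sum_{k\ne0}\frac{e^{-2\pi ik\eta}}{2\pi ik(\sigma-2\pi ik)}=\frac1\sigma\Big(\frac{e^{(1-\eta)\sigma}}{e^\sigma-1}-\frac1\sigma+\eta-\frac12\Big).
\]
This integral is $\log\Lambda(w,\eta)$, by Binet's first formula with shifted argument.
\end{proof}

\section{Arbitrary exhaustions}\label{pathSec}

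In this Section we write flat sections as sums over lattice paths. Such expansions are standard, for instance in \'Ecalle's mould calculus \cite{ecalle}. The point is Lemma \ref{keyLem}, which bounds the contribution of a path in terms of its steps alone, so that small divisors play no role.

Rotate $Z$ and $t$ together so that $\ell=\R_{>0}$, and put $z=1/t$. Assume for now that
\begin{equation}\label{general}
Z(\Gamma)\cap\R=\{0\},
\end{equation}
which excludes countably many rays. Let $\mathcal O$ be the space of holomorphic functions on $\Re z>0$ which are $O(1/z)$ on each half-plane $\Re z\ge x>0$.

Given nonzero $d_1,\dots,d_n\in Z(\Gamma)$, put $w_j=d_1+\dots+d_j$. Define $g_n=g(d_1,\dots,d_n)$ by $g_0=1$ and
\begin{equation}\label{gdef}
g_n(z)=\int_z^{z\pm i\infty}e^{w_n(z-\zeta)}g_{n-1}(\zeta)\frac{d\zeta}{\zeta}.
\end{equation}
We integrate upwards if $\Im w_n\le0$ and downwards otherwise, so the exponential has modulus $e^{-|\Im w_n||z-\zeta|}$. By induction $g_n\in\mathcal O$. Indeed, if $w_n\neq0$ this follows from $|z|\le|\zeta|(1+|z-\zeta|/x)$. If $w_n=0$ then $n\ge2$, the integrand is $O(\zeta^{-2})$, and we may integrate radially instead. Thus $g_n$ is the unique solution in $\mathcal O$ of
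\begin{equation}\label{gode}
g_n'=w_ng_n-g_{n-1}/z .
\end{equation}
Uniqueness gives two identities by induction, because in each of them both sides lie in $\mathcal O$ and solve the same equation:
\begin{align}
\sum_{\pi\in S_n}g(d_{\pi(1)},\dots,d_{\pi(n)})&=g(d_1)\cdots g(d_n),\label{shuffle}\\
g_n(z)&=\int_{0<s_1<\dots<s_n}e^{-s_nz}\prod_{j=1}^n\frac{ds_j}{s_j+w_j}.\label{laplace}
\end{align}
In the second we assume that $w_1,\dots,w_n\ne0$.

\begin{lem}\label{keyLem}
Let $\Re z=x$ and suppose $\kappa_j:=x|d_j|\ge1$ for all $j$. Then
\[
|g(d_1,\dots,d_n)(z)|\le P_n:=16^n(\kappa_1\cdots\kappa_n)^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $A_n$ be the supremum of $|g_n|$ on the line $\Re z=x$, and put $g_{-1}=0$. On this line $|\zeta|\ge(x+|\Im\zeta|)/\sqrt2$. Fix $L\ge0$ and set $r=1+L/x$. The part of \eqref{gdef} with $|\Im\zeta|\le L$ is at most $3A_{n-1}\log r$. The rest of the contour consists of at most two intervals, with at most three finite endpoints. There we use the identity
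\[
d_n\,e^{-w_n\zeta}\frac{g_{n-1}}{\zeta}=-\frac{d}{d\zeta}\Big(e^{-w_n\zeta}\frac{g_{n-1}}\zeta\Big)-e^{-w_n\zeta}\frac{g_{n-1}+g_{n-2}}{\zeta^2},
\]
which follows from \eqref{gode}. The endpoints contribute at most $3\sqrt2A_{n-1}/\kappa_nr$, and the last term at most $4(A_{n-1}+A_{n-2})/\kappa_nr$. Hence, for every $r\ge1$,
\begin{equation}\label{recursion}
A_n\le3A_{n-1}\log r+\frac{9A_{n-1}+4A_{n-2}}{\kappa_nr}.
\end{equation}

We prove the stronger bound $A_n\le P_n\kappa_n^{-1/4}$ by induction, starting from $P_0=\kappa_0=1$. Put $a=P_{n-1}\kappa_{n-1}^{-1/4}$ and $q=\kappa_{n-1}^{1/2}/\kappa_n$. By the inductive hypothesis $A_{n-1}\le a$ and $A_{n-2}\le a\kappa_{n-1}^{1/2}$. So \eqref{recursion} gives $A_n\le a(3\log r+13q/r)$. For $r=\max(1,q)$ both $\log r$ and $q/r$ are at most $\sqrt q$. Therefore $A_n\le16a\sqrt q=P_n\kappa_n^{-1/4}$.
\end{proof}

\begin{lem}\label{pathLem}
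Let $M$ be an endomorphism of $K_\Delta$ with $M_{\alpha\alpha'}=0$ whenever $Z(\alpha)=Z(\alpha')$. For $\Re z$ large, the canonical solution of $Y'=(U/t^2+M/t)Y$ satisfies
\[
Ye^{U/t}x_{\beta_0}=\sum_{n\ge0}\ \sum_{\beta_1,\dots,\beta_n\in\Delta}M_{\beta_n\beta_{n-1}}\cdots M_{\beta_1\beta_0}\,g(d_1,\dots,d_n)\,x_{\beta_n},
\]
where $d_j=Z(\beta_{j-1}-\beta_j)$.
\end{lem}

\begin{proof}
By Lemma \ref{keyLem} the series converges uniformly on some half-plane $\Re z\ge x_0$. Letting $\beta_0$ vary we get a matrix $\widetilde\Psi$, which tends to $1$ as $z\to\infty$ in this half-plane. By \eqref{gode}, $\widetilde\Psi e^{-Uz}$ is a solution, so it equals $YB$ for a constant matrix $B$. Then $e^{-Uz}Be^{Uz}\to1$ at both ends of a vertical line, which forces $B=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{mult}, the series $\sum|v_\alpha||Z(\alpha)|^{-1/4}$ converges. Choose $x_0$ so that $x_0|Z(\alpha)|\ge1$ whenever $v_\alpha\ne0$, and
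\[
\sum_\alpha m_\alpha<1,\qquad m_\alpha=16\rho\,|v_\alpha|\,(x_0|Z(\alpha)|)^{-1/4}.
\]
Let $D=\{\Re(1/t)>x_0\}$, and first assume \eqref{general}. Consider the series
\begin{equation}\label{series}
\sum_{n\ge0}\lambda^n\sum_{\alpha_1,\dots,\alpha_n}g(-Z(\alpha_1),\dots,-Z(\alpha_n))\,\Big(\prod_jv_{\alpha_j}x_{\alpha_j}\Big)x_\beta .
\end{equation}
For $t\in D$ and $|\lambda|\le\rho$, Lemma \ref{keyLem} bounds its terms in $l^1(\Gamma)$ by the summable family $m_{\alpha_1}\cdots m_{\alpha_n}$. By \eqref{shuffle} its sum is
\[
\psi^\infty=\exp\Big(\lambda\sum_\alpha v_\alpha\,g(-Z(\alpha))\,x_\alpha\Big)x_\beta .
\]
By \eqref{laplace} and Lemma \ref{binet}, $\psi^\infty(\xi)=\Psi_{\ell,\beta}(t,\xi)^\lambda\xi(\beta)$.

By Lemma \ref{pathLem} and analytic continuation, $\psi^\Delta_{\ell,\beta}$ is the part of \eqref{series} in which all the points $\beta+\alpha_1+\dots+\alpha_j$ lie in $\Delta$. So $\|\psi^\Delta_{\ell,\beta}-\psi^\infty\|\le\epsilon(\Delta)$, where $\epsilon(\Delta)$ is the sum of $m_{\alpha_1}\cdots m_{\alpha_n}$ over the paths which leave $\Delta$. This tends to zero along every exhaustion.

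Neither $x_0$ nor $\epsilon(\Delta)$ depends on the ray. For an arbitrary non-active $\ell$ and fixed $\Delta$, the same inequality follows by approaching $\ell$ from the anticlockwise side through rays satisfying \eqref{general}.
\end{proof}

\section{$A_1$ chains and the finite uncoupled case}\label{chainSec}

In this Section we first treat a single pair of active classes, and then take tensor products.

Identify $l^2(\Z)$, with basis $\mathbf e_k$, with $L^2$ of the circle by $\mathbf e_k=e^{ik\theta}$. Put $Q\mathbf e_k=k\mathbf e_k$. Let $T$ and $B$ be the matrices with zero diagonal and entries $T_{jk}=(j-k)^{-1}$, $B_{jk}=(j-k)^{-2}$. Both are bounded, $T$ being multiplication by $i(\pi-\theta)$ on $(0,2\pi)$. Let $\Pi_N$ be the projection to $|k|\le N$, and let $T_N,B_N$ be the compressions. Then $[Q,B_N]=T_N$.

For $\mu\in\C$, let $\phi^N(u)$ be the solution of
\begin{equation}\label{chain}
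\frac{d\phi^N}{du}=-\Big(Q+\frac{\mu T_N}{u}\Big)\phi^N
\end{equation}
which tends to $\mathbf e_0$ as $u\to\infty$ in the upper half-plane. It continues analytically to $\mathcal D=\C\setminus i\R_{\le0}$. For $u\in\mathcal D$ define
\[
\phi=e^{\mu\Phi},\qquad\Phi(u,\theta)=\sum_{k\ne0}\frac{E_k(u)}{k}e^{ik\theta},\qquad E_k(u)=\int\frac{e^{-su}\,ds}{s-k},
\]
where we integrate along a ray in the lower half-plane on which $\Re(su)>0$.

\begin{prop}\label{chainProp}
Locally uniformly in $(u,\mu)\in\mathcal D\times\C$, and uniformly in $\theta$,
\[
\phi^N(u,\theta)=\phi(u,\theta)+\frac{\mu\,\phi(u,0)}{u}\sum_{|k|>N}\frac{e^{ik\theta}}{k^2}+O(N^{-3/2}).
\]
\end{prop}

\begin{proof}
Let $\mu$ be bounded, and let $u$ range over $\mathcal K+i\R_{\ge0}$, with $\mathcal K\subset\mathcal D$ compact. This set lies in a closed subsector of $\mathcal D$ and is bounded away from $0$. Constants below do not depend on $N$, and norms are those of $l^2$.

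\emph{Step 1: the Fourier coefficients of $\phi$.} From
\[
\frac1{s-k}=-\frac1k-\frac s{k^2}+\frac{s^2}{k^2(s-k)}
\]
we get $E_k=-(ku)^{-1}-(ku)^{-2}+O(|ku|^{-3})$. On $[0,2\pi]$ we have $\sum_{k\neq0} k^{-2}e^{ik\theta}=\pi^2/3-\pi\theta+\theta^2/2$, while $\sum_{k\neq0} k^{-3}e^{ik\theta}$ is a polynomial whose periodic extension is $C^1$. So $\Phi$ has norm $O(1/|u|)$ in the Sobolev algebra $H^3[0,2\pi]$, and so does $\phi-1$. Moreover $\Phi|_0^{2\pi}=0$ and $\del_\theta\Phi|_0^{2\pi}=-2\pi/u$. Three integrations by parts give
\begin{equation}\label{tail}
\phi_k(u)=-\frac{\mu\,\phi(u,0)}{uk^2}+O(|u|^{-1}|k|^{-3}),\qquad k\ne0 .
\end{equation}
Since $E_k'=-kE_k-1/u$, we also have $\del_u\phi=-(Q+\mu T/u)\phi$.

\emph{Step 2: the error in $l^2$.} The difference $\delta=\phi^N-\Pi_N\phi$ tends to zero as $\Im u\to\infty$, and satisfies
\begin{equation}\label{errorODE}
\delta'=-\Big(Q+\frac{\mu T_N}u\Big)\delta+h,\qquad h=\frac\mu u\,\Pi_NT(1-\Pi_N)\phi .
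\end{equation}
By \eqref{tail}, $\|h\|\le CN^{-3/2}|u|^{-2}$. Put $\chi=(1+\mu B_N/u)\delta$. Because $[Q,B_N]=T_N$, the terms of order $1/u$ cancel, and
\[
\chi'+Q\chi=-u^{-2}(\mu B_N+\mu^2B_NT_N)\delta+(1+\mu B_N/u)h .
\]
The operators $e^{iyQ}$, $y\in\R$, are unitary. Integrating from $u+i\infty$ gives
\[
\|\chi(u)\|\le C\int_0^\infty\frac{\|\delta(u+iy)\|+N^{-3/2}}{|u+iy|^2}\,dy .
\]
Choose $y_0\ge4C$ so large that $\|\delta\|\le2\|\chi\|$ for $\Im u\ge y_0$. The supremum $S$ of $\|\delta\|$ on this part of our set is finite, and satisfies $S\le\frac12(S+N^{-3/2})$. So $S\le N^{-3/2}$. The rest of the set is covered by vertical segments of bounded length. On these, Gronwall's inequality for \eqref{errorODE}, again using the unitarity of $e^{iyQ}$, gives $\|\delta\|\le CN^{-3/2}$.

\emph{Step 3: the error in $l^1$.} As $\mathcal K$ was arbitrary, Cauchy's estimate gives $\|\delta'\|\le CN^{-3/2}$ on compact sets. By \eqref{errorODE} the same bound holds for $\|Q\delta\|$. By Cauchy-Schwarz,
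\[
\sum_k|\delta_k|\le C(\|\delta\|+\|Q\delta\|)=O(N^{-3/2}).
\]
Finally $\phi^N=\phi-(1-\Pi_N)\phi+\delta$, and \eqref{tail} computes the middle term.
\end{proof}

\begin{definition}
Let $K_{\beta,N}$ be the trivial bundle whose fibre is the tensor product of $r$ copies of the image of $\Pi_N$, with its standard orthonormal basis. Write $Q_p,T_p$ for $Q,T_N$ acting on the $p$-th factor, and $\mu_p=\lambda\Omega(\g_p)\bra\beta,\g_p\ket/2\pi i$. Set
\begin{gather*}
\mathcal U=Z(\beta)+\sum_pZ(\g_p)Q_p,\qquad C=-d\,\mathcal U,\qquad\mathcal V=\sum_p\mu_pT_p,\\
\nabla^r=d+\sum_p\mu_pT_p\,d\log Z(\g_p).
\end{gather*}
The map to $K$ sends $\mathbf e_{k_1}\otimes\dots\otimes\mathbf e_{k_r}$ to $x_{k_1\g_1+\dots+k_r\g_r}x_\beta$. The \emph{normalised flat section} is $Ye^{\mathcal U/t}\mathbf e_0^{\otimes r}$, where $Y$ is the canonical solution for $d-(\mathcal U/t^2+\mathcal V/t)dt$.
\end{definition}

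If the $\g_p$ are independent, \eqref{mult} shows that this is the projected structure on a box.

\begin{proof}[Proof of Theorem \ref{thmB}]
Operators on different factors commute, and $dZ(\g_p)\wedge d\log Z(\g_p)=0$. So $\nabla^r$ is flat and annihilates $C$ and $\mathcal V$. Next,
\[
\nabla^r\mathcal U+C=\sum_p\mu_p[T_p,Q_p]\,dZ(\g_p)=[C,\mathcal V].
\]
The remaining axioms hold because the $Q_p$ are diagonal and the $T_p$ are skew.

The normalised flat section is the tensor product of the solutions $\phi^N$ of \eqref{chain}, taken at $\mu=\mu_p$ and $u=Z(\g_p)/t$. For $t\in\HH_\ell$ these points lie in $\mathcal D$. Writing $\xi(\g_p)=e^{i\theta_p}$, we get
\[
\Psi^N_{\ell,\beta}(t,\xi)=\prod_p\phi^N(Z(\g_p)/t,\theta_p).
\]
By Lemma \ref{binet}, the same product formed with $\phi$ is $\Psi_{\ell,\beta}(t,\xi)^\lambda$. Now apply Proposition \ref{chainProp}. The sum $\sum_{|k|>N}k^{-2}e^{ik\theta}$ is always at most $2/N$ in modulus. It equals $2/N+O(N^{-2})$ if $e^{i\theta}=1$, and is $O(N^{-2})$ for any other fixed $\theta$. The resulting term $2\mu_pt/NZ(\g_p)$ is the contribution of the two classes $\pm\g_p$ in the statement.
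\end{proof}

We turn to the resolved conifold. The active classes of its doubled BPS structure lie in an isotropic sublattice with basis $e,e'$. They are given by
\[
\Omega(\pm e+ne')=1\quad(n\in\Z),\qquad\Omega(ne')=-2\quad(n\ne0).
\]
By \cite[Theorem 1.1]{bridRH2}, if $\xi=1$ on this sublattice then the RH problem has a unique solution, expressed by double and triple sine functions. A related way of summing over the spectrum appears in \cite{ap}.

\begin{proof}[Proof of Corollary \ref{conifoldCor}]
Keeping only the classes with $|n|\le M$ gives a finite uncoupled structure, with solution $\Psi^{(M)}_{\ell,\beta}$. By Theorem \ref{thmB} and a diagonal argument, it is enough to show that $\Psi^{(M)}_{\ell,\beta}$ converges locally uniformly to a solution of the conifold problem.

The rays through $\pm Z(e')$ are active, so we may assume $\Im(Z(e')/\ell)>0$. Put $G_n(s)=\log\Lambda\big((nZ(e')+sZ(e))/2\pi it,0\big)$. For large $n$, the difference $\log\Psi^{(n)}_{\ell,\beta}-\log\Psi^{(n-1)}_{\ell,\beta}$ is
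\[
\bra\beta,e\ket\big(G_n(1)-G_n(-1)\big)+n\bra\beta,e'\ket\big(G_n(1)-2G_n(0)+G_n(-1)\big).
\]
For large $n$, $|s|\le1$ and $t\in\HH_\ell$, the argument of $\Lambda$ stays in a fixed closed subsector of $\C\setminus\R_{\le0}$. There Stirling's formula and the expansion at $w=0$ give $|w^j\del_w^j\log\Lambda(w,0)|\le C\min(1,|w|^{-1})$ for $j=1,2$. So the difference is at most $Cn^{-1}\min(1,|t|/n)$. The sum over large $n$ therefore converges locally uniformly, is $O(|t|)$ as $t\to0$, and is $O(\log|t|)$ as $t\to\infty$. Thus (b) and (c) hold in the limit. So does (a), since the product of jumps
\[
\prod_{Z(\g)\in\Xi}(1-e^{-Z(\g)/t})^{\Omega(\g)\bra\g,\beta\ket}
\]
converges absolutely on $\HH_{\ell_1}\cap\HH_{\ell_2}$.
\end{proof}

\section{Two obstructions}\label{obstrSec}

In this Section $\ell=\R_{>0}$. By Lemma \ref{pathLem} and continuation in $t$, flat sections are holomorphic in $\lambda$, and their Taylor coefficients are finite sums of functions $g$. We only need paths for which no $w_j$ is real. For these, \eqref{laplace} is unaffected by a small rotation of $\ell$, so we need not assume \eqref{general}.

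\begin{proof}[Proof of Theorem \ref{thmC} (1)]
Let $\Gamma=\Z^2\oplus\Z\beta$, with $\Z^2$ isotropic and $\bra\beta,(a,b)\ket=b$. Put $Z(a,b)=a+ib$ and $Z(\beta)=0$. Let $\Omega=1$ on $\pm(0,1)$, $\pm(1,\pm2)$, $\pm(1,\pm4)$, and $\Omega=0$ elsewhere. Identify $\beta+\Z^2$ with $\Z^2$. By \eqref{mult}, two distinct points are joined by a nonzero entry of $V$ exactly when the line through them is vertical or has slope $\pm2$ or $\pm4$.

Let $\Delta_0\ni\beta$ be any finite set, and fix a large integer $k$. For signs $\epsilon_1,\dots,\epsilon_n$ put $q_j=(a_j,\epsilon_jb_j)$, where $(a_1,b_1)=(k,2k)$ and, for $j\ge2$,
\[
a_j=k+j-2,\qquad b_j=1\ (j\text{ even}),\qquad b_j=3\ (j\text{ odd}).
\]
Let $\Delta=\Delta_0\cup\{q_1,\dots,q_n\}$. Consecutive points of $0,q_1,\dots,q_n$ are joined.

We claim that a point $q_j$ with $j\ge2$ is joined to no other point of $\Delta$. It is not joined to $\Delta_0$, because $k$ is large. For $j\ge3$ it is not joined to $q_1$, because their vertical distance is odd. Finally, take two points of index at least $2$ at horizontal distance $h\ge2$. Their vertical distance is $0$, $2$ or $6$ if $h$ is even, and $2$ or $4$ if $h$ is odd. It is never $2h$ or $4h$.

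So there is exactly one path of length $n$ from $0$ to $q_n$. At $t=1$, the coefficient of $\lambda^n$ in the $q_n$ component of $\psi^\Delta_{\ell,\beta}$ has modulus at least $c\,\pi^{-n}|I_\epsilon|$, where
\[
I_\epsilon=\int_{0<s_1<\dots<s_n}e^{-s_n}\prod_j\frac{ds_j}{s_j-a_j-i\epsilon_jb_j}.
\]
Here and below $c>0$ depends only on $k$. Summing over the signs produces a positive integrand:
\[
\sum_\epsilon\epsilon_1\cdots\epsilon_nI_\epsilon=i^n\int_{0<s_1<\dots<s_n}e^{-s_n}\prod_j\frac{2b_j\,ds_j}{(s_j-a_j)^2+b_j^2}.
\]
Restrict to $s_1\in(k-1,k)$ and $s_j\in(a_j,a_j+1)$ for $j\ge2$. This shows that the last integral is at least $c\,(3/(5e))^n$. Hence $|I_\epsilon|\ge c\,(3/(10e))^n$ for some $\epsilon$. For this choice, Cauchy's inequality gives
\[
\max_{|\lambda|=30}\|\psi^\Delta_{\ell,\beta}(1)\|\ge c\Big(\frac{9}{\pi e}\Big)^n,
\]
which tends to infinity with $n$. Since $\Delta_0$ was arbitrary, we can build the required exhaustion inductively.
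\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (2)]
Replace $\g$ by the primitive class on its ray, and $\g'$ by the shortest active class on its ray, so that $\dt(\g')\ne0$. The ratio $\tau=Z(\g')/Z(\g)$ is still neither real nor algebraic. The function $p(k)=k^2\dt(k\g)=\sum_{m|k}m^2\Omega(m\g)$ of $k\ge1$ is periodic and not identically zero.

The function $\dt$ is supported on finitely many lines, and on these $f^\alpha=O(\|\alpha\|^{-2})$ and $|\Im Z(\alpha)|\asymp\|\alpha\|$. Let $\alpha=k\g+\g'$ with $k$ large. Then $\alpha$ lies on none of the lines, so it has a bounded number of decompositions $\alpha=\alpha_1+\alpha_2$ with $f^{\alpha_1}f^{\alpha_2}\ne0$. By Lemma \ref{pathLem} and \eqref{f2}, once $\Delta$ is large enough, the component of degree $\beta+\alpha$ in the coefficient of $\lambda^2$ is
\begin{multline}\label{second}
\sum_{\alpha_1+\alpha_2=\alpha}f^{\alpha_1}f^{\alpha_2}\Big(\bra\beta,\alpha_1\ket\bra\beta+\alpha_1,\alpha_2\ket\,g(d_1,d_2)\\
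+\tfrac12\bra\beta,\alpha\ket\bra\alpha_1,\alpha_2\ket J(d_1,d_2)\,g(d_1+d_2)\Big)x_{\alpha_1}x_{\alpha_2}x_\beta,
\end{multline}
where $d_j=-Z(\alpha_j)$. For fixed $t$, formula \eqref{laplace} gives
\[
g(d_1,d_2)=O\big(\|\alpha_1\|^{-1}k^{-1}\big),\qquad g(d_1+d_2)=-\frac{t}{kZ(\g)}+O(k^{-2}).
\]

If neither $\alpha_j$ is a multiple of $\g$, then both have norm comparable to $k$, and their term in \eqref{second} is $O(k^{-2})$. Otherwise $\{\alpha_1,\alpha_2\}=\{(k+j)\g,\ \g'-j\g\}$, with $j$ in a fixed finite set. In both orders the first summand contributes $O(k^{-2})$. The second summand shows that the norm of \eqref{second} is
\[
\frac ck\Big|\sum_jc_j\big(\Log(j-\tau)-\log k\big)\Big|+O\Big(\frac{\log k}{k^2}\Big),
\]
where $c>0$ and $c_j=(-1)^{j\bra\g,\g'\ket}p(k+j)\dt(\g'-j\g)\in\Q$.

Restrict $k$ to an arithmetic progression on which the $c_j$ are constant and $c_0\ne0$. Then $\sum c_j\Log(j-\tau)\neq0$, for otherwise clearing denominators and exponentiating would give a nontrivial algebraic equation for $\tau$. So, whether or not $\sum c_j=0$, the norm of \eqref{second} is at least $c'/k$ for large $k$ in the progression, with $c'>0$. These norms are not summable, and the claim follows.
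\end{proof}

\section{Coupled case}\label{coupledSec}

In this Section $(\Gamma,Z,\Omega)$ is any convergent BPS structure. The plan is to solve for $\Psi^Nb\,(\Psi^N)^{-1}$, where $b$ runs over the spin matrices, instead of for $\Psi^N$. These unknowns satisfy a nonlinear RH problem with small jumps, and this problem lifts to a free algebra, where it no longer involves $N$.

The active rays may be dense, so we group them into sectors. Choose six equally spaced non-active rays $r_m$, $m\in\Z/6$, in clockwise order. Let $\Xi_m$ be the open sector between $r_m$ and $r_{m+1}$, and put $\Sigma_m=\Xi_{m-1}\cup r_m\cup\Xi_m$. We write $\Theta(\alpha)=Z(\alpha)/t+R^2\overline{Z(\alpha)}\,t$, and let $\Theta$ act on $x_\alpha$ by this scalar.

\begin{definition}\label{radiusDef}
A solution of the \emph{RH problem of radius $R$} at $\xi$ is a collection of holomorphic maps $X_m\colon\Sigma_m\to\T$ such that $X_{m+1}=\bS(\Xi_m)\circ X_m$ on $\Xi_m$, and each $e^{\Theta(\beta)}x_\beta(X_m)$ is bounded and tends to $\xi(\beta)$ as $t\to0$.

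Given operators $S_\ell$ on $K_N$, almost all equal to $1$, let $S_m$ be their product over $\ell\subset\Xi_m$, written from left to right in clockwise order. A solution of the \emph{linear RH problem of radius $R$} is a collection $Y_m=\Psi_me^{-\Theta}$ with $Y_{m+1}=Y_mS_m$ on $\Xi_m$, where $\Psi_m\colon\Sigma_m\to\End K_N$ is holomorphic, bounded, and tends to $1$ as $t\to0$.
\end{definition}

The usual piecewise solution is recovered on a non-active ray $r\subset\Xi_m$ by applying to $X_m$ the automorphism of the sector between $r_m$ and $r$. In Theorem \ref{thmD} the index $m$ is suppressed.

\subsection*{The finite rank Stokes factors}
Fix a basis $e_1,\dots,e_d$ of $\Gamma$ and put $|\alpha|=\sum|\alpha_j|$. Fix $\sigma\in\T$ with values $\pm1$, and set $y_\alpha=\sigma(\alpha)x_\alpha$, so that $y_\alpha y_{\alpha'}=y_{\alpha+\alpha'}$. Put $n=N+\frac12$ and define operators on $K_N$ by
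\[
a_j^\pm y_\alpha=\sqrt{1-\big((\alpha_j\pm\tfrac12)/n\big)^2}\ y_{\alpha\pm e_j},\qquad p_jy_\alpha=\frac{\alpha_j}{n}\,y_\alpha .
\]
They have norm at most $1$ on $l^1$, and $(a_j^+)^T=a_j^-$. Operators with different indices commute, and
\begin{equation}\label{sl2}
n[p_j,a_j^\pm]=\pm a_j^\pm,\qquad n[a_j^+,a_j^-]=2p_j .
\end{equation}
Write $a^\g=\prod_j(a_j^{\operatorname{sgn}\g_j})^{|\g_j|}$, in increasing order of $j$, and define
\begin{equation}\label{spinStokes}
\begin{gathered}
h_\g=\sigma(\g)\,a^\g\sum_j\bra\g,e_j\ket p_j,\qquad L_\g=nh_\g,\\
S^N_\ell=\exp\Big(-\sum_{Z(\g)\in\ell}\dt(\g)L_\g\Big).
\end{gathered}
\end{equation}
The operator $L_\g$ has degree $\g$, and its entries tend to those of $[x_\g,-]$ as $N\to\infty$. For fixed $N$ almost all $L_\g$ vanish, and $S_\ell^N$ is unipotent. Since $\bra\g,\g\ket=0$, we have $L_\g^T=-L_{-\g}$.

\begin{proof}[Proof of Theorem \ref{thmD} (3)]
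If $\g,\g'$ lie in the same cone $\pm\sum\Z_{\ge0}e_j$, then $a^\g a^{\g'}=a^{\g+\g'}$. So \eqref{sl2} gives
\[
[L_\g,L_{\g'}]=(-1)^{\bra\g,\g'\ket}\bra\g,\g'\ket L_{\g+\g'}.
\]
Also $L_\g=0$ if $[x_\g,-]=0$. Hence on each cone $[x_\g,-]\mapsto L_\g$ is a homomorphism of Lie algebras vanishing in large degree, and it exponentiates to the groups of formal automorphisms. The real rays are never active, so the wall-crossing formula reduces to sectors in the upper or lower half-plane. For these it is an identity in one of the two groups.
\end{proof}

\subsection*{A Riemann-Hilbert problem in a Banach algebra}
Put $\omega(t)=R|t|+(R|t|)^{-1}$. We need a standard property of the Cauchy-Heine transform.

\begin{lem}\label{heine}
Let $k_m$ be holomorphic functions on $\Xi_m$, with values in a Banach space, such that $\|k_m\|\le M/\omega$. There are unique bounded holomorphic functions $u_m$ on $\Sigma_m$, tending to $0$ as $t\to0$, with $u_{m+1}-u_m=k_m$. They have a common limit at infinity, and $\|u_m\|\le C_0M$ for an absolute constant $C_0\ge1$.
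\end{lem}

\begin{proof}
Uniqueness follows from Liouville's theorem. For rays $\ell_m\subset\Xi_m$ consider
\[
\frac1{2\pi i}\sum_m\int_{\ell_m}k_m(s)\,\frac{t}{t-s}\,\frac{ds}{s}.
\]
Between $\ell_{m-1}$ and $\ell_m$ this defines $u_m$. Moving the rays continues $u_m$ to $\Sigma_m$, and the residue at $s=t$ gives the jumps. For given $t$, take each $\ell_m$ to be a trisector of $\Xi_m$ making an angle of at least $\pi/18$ with $t$. Then $|t/(t-s)|\le1/\sin(\pi/18)$, and $\int_0^\infty ds/s\,\omega(s)=\pi/2$. This bounds one of the functions $u_m$ defined at $t$, and any other differs from it by a single $k_m$. The limits follow by dominated convergence.
\end{proof}

Let $\A$ be the Banach algebra of series $F=\sum c_ww$ in words $w$ in the $3d$ non-commuting letters $a_j^\pm,p_j$, with norm $\sum|c_w|2^{\operatorname{length}(w)}$. There are contractive homomorphisms
\[
\pi_N\colon\A\to\End K_N,\qquad\pi_\infty\colon\A\to l^1(\Gamma).
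\]
The first sends each letter to the operator of the same name. The second sends $a_j^\pm$ to $y_{\pm e_j}$ and $p_j$ to $0$. Call a word \emph{even} or \emph{odd} according to its number of letters $p_j$.

\begin{lem}\label{wordLem}
If $F\in\A$ is even, then $\|\pi_N(F)y_0-\pi_\infty(F)\|\le8\|F\|/n^2$.
\end{lem}

\begin{proof}
Since $2k^3\le8\cdot2^k$, it is enough to bound the difference by $2k^3/n^2$ for an even word of length $k$. If $k>N$ this is trivial. Otherwise $\pi_N(w)y_0$ is a basis vector times a product of $k$ scalars of modulus at most $1$. Those coming from letters $p_j$ are at most $k/n$ in modulus, and the others lie in $[1-k^2/n^2,1]$. An even word has either no letter $p_j$ or at least two, and the bound follows in both cases.
\end{proof}

For letters $b,b'$, let $\{b,b'\}$ be the multiple of a letter which expresses $n[b,b']$ by \eqref{sl2}. Extend it to words in the first argument by the Leibniz rule. Regard $h_\g$ as an element of $\A$. The non-commutative polynomials $\{h_\g,b\}$, one for each letter $b$, define a polynomial vector field
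\[
D_\g\colon\B^{3d}\to\B^{3d}
\]
for every unital Banach algebra $\B$. We give $\B^{3d}$ the maximum norm. These polynomials do not depend on $N$, and the following properties are immediate from the definition.
\begin{enumerate}
\item[(i)] They are homogeneous of degree $|\g|+1$, and $\|D_\g\|\le C|\g|^26^{|\g|}$ on the ball of radius $6$, with $C$ independent of $\B$.
\item[(ii)] The polynomial $\{h_\g,b\}$ has the same parity as $b$.
\item[(iii)] If $\mathbf b_N$ is the tuple of operators $a^\pm_j,p_j$ on $K_N$, and $g$ is invertible, then $D_\g(g\mathbf b_Ng^{-1})=g[L_\g,\mathbf b_N]g^{-1}$.
\item[(iv)] For $\B=\C$, the field $D_\g$ is tangent to $\{p=0\}$, and there it is given by $\dot a_j^\pm=\pm\sigma(\g)\bra\g,e_j\ket a^\g a_j^\pm$.
\end{enumerate}

We use an auxiliary parameter $|\lambda|<2$. For $t\in\Xi_m$ and a ray $\ell\subset\Xi_m$, consider the vector field
\begin{equation}\label{field}
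-\lambda\sum_{Z(\g)\in\ell}\dt(\g)\,e^{-\Theta(\g)}D_\g .
\end{equation}
Let $\epsilon_\ell(t)$ be the bound for it on the ball of radius $6$ given by (i), and put $\epsilon(t)=\sum_{\ell\subset\Xi_m}\epsilon_\ell(t)$. Since $\Xi_m$ has angle $\pi/3$, we have $\Re\Theta(\g)\ge\frac12R|Z(\g)|\omega(t)$. As $\omega\ge2$, it follows that for large $R$
\[
\omega(t)\,\epsilon(t)\le4C\sum_\g|\dt(\g)|\,|\g|^2\,6^{|\g|}e^{-R|Z(\g)|}.
\]
By convergence and the support property, the right hand side tends to $0$ as $R\to\infty$. \emph{We choose $R_0$ so that $\omega\epsilon\le1/(2C_0)$ for $R\ge R_0$.}

By Cauchy's estimate, \eqref{field} has Lipschitz constant at most $\epsilon_\ell$ on the ball of radius $5$. Apply the time $1$ flows of finitely many of these fields, in clockwise order, to a point in the ball of radius $4$. The point moves by at most $\epsilon\le1/4$, and inserting the flow of one more ray $\ell$ changes the result by at most $e^{\epsilon}\epsilon_\ell$. So these compositions converge to a map $G_m(t)$ on the ball of radius $4$, holomorphic in all variables including $t$ and $\lambda$. The map $G_m(t)-\mathrm{id}$ is bounded by $\epsilon(t)$, and hence has Lipschitz constant at most $\epsilon(t)$ on the ball of radius $3$.

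\begin{prop}\label{fixedProp}
Let $\mathbf b\in\B^{3d}$ with $\|\mathbf b\|\le2$. There are unique holomorphic maps $A_m\colon\Sigma_m\to\B^{3d}$ such that
\[
\|A_m-\mathbf b\|\le1,\qquad\lim_{t\to0}A_m=\mathbf b,\qquad A_{m+1}=G_m(t)(A_m)\ \text{ on }\Xi_m .
\]
They are holomorphic in $\lambda$, have a common limit at infinity, and are compatible with contractive homomorphisms of Banach algebras.
\end{prop}

\begin{proof}
Given holomorphic functions $u_m$ bounded by $1$, apply Lemma \ref{heine} to $k_m=(G_m-\mathrm{id})(\mathbf b+u_m)$. By the choice of $R_0$, this maps the unit ball for the supremum norm to itself, with Lipschitz constant at most $1/2$. Its fixed points correspond to the solutions $A_m=\mathbf b+u_m$. The limit at infinity comes from Lemma \ref{heine}. The other two properties hold for the iterates starting from $0$, and pass to the limit.
\end{proof}

From now on $A_m$ denotes the solution for $\B=\A$, with $\mathbf b$ the tuple of letters. By (ii), the flows and the iteration preserve the closed subspace of tuples whose $a$-components are even and whose $p$-components are odd. So $A_m$ lies in this subspace. Let $A_m^\alpha$ be the word $a^\alpha$ evaluated on $A_m$. It is even, and $\|A_m^\alpha\|\le3^{|\alpha|}$.

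\subsection*{The large $N$ limit}

\begin{proof}[Proof of Theorem \ref{thmD} (1)]
Fix $N$, and replace $\dt$ by $\lambda\dt$ in \eqref{spinStokes}. The jump condition reads $\Psi_{m+1}=\Psi_mJ_m$, where $J_m=e^{-\Theta}S_me^{\Theta}$. We have $\|J_m-1\|\le C_N|\lambda|/\omega$. So for $|\lambda|$ small, depending on $N$, Lemma \ref{heine} and a Neumann series give a solution with $\Psi_m=1+O(\lambda)$ uniformly in $t$. Since $\det J_m=1$ and $J_my_0=y_0$, Liouville's theorem gives $\det\Psi_m=1$ and $\Psi_my_0=y_0$.

By (iii), the integral curve of a field $\sum c_\g D_\g$ through $g\mathbf b_Ng^{-1}$ is $ge^{sL}\mathbf b_Ne^{-sL}g^{-1}$, where $L=\sum c_\g L_\g$. Therefore
\[
G_m(\Psi_m\mathbf b_N\Psi_m^{-1})=(\Psi_mJ_m)\,\mathbf b_N\,(\Psi_mJ_m)^{-1}.
\]
By uniqueness in Proposition \ref{fixedProp}, $\Psi_m\mathbf b_N\Psi_m^{-1}=\pi_N(A_m)$ for small $\lambda$. For $\alpha\in[-N,N]^d$ we have $a^\alpha y_0=c_\alpha y_\alpha$ with $c_\alpha>0$. It follows that
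\begin{equation}\label{formula}
\Psi_m\,y_\alpha=c_\alpha^{-1}\,\pi_N(A_m^\alpha)\,y_0 .
\end{equation}

The right hand side of \eqref{formula} is holomorphic for all $|\lambda|<2$. It is bounded, tends to $y_\alpha$ as $t\to0$, and has a limit at infinity. Use it to define $\Psi_m$ for all these $\lambda$. The identities $\Psi_{m+1}=\Psi_mJ_m$ and $\det\Psi_m=1$ persist by analytic continuation. At $\lambda=1$ we obtain the solution $\Psi^N_m$. If $\widetilde\Psi_m$ is another solution, then the functions $\widetilde\Psi_m(\Psi^N_m)^{-1}$ glue to a bounded holomorphic function on $\C^*$, which must be $1$.

The matrices
\[
Y_m'Y_m^{-1}=\Psi_m'\Psi_m^{-1}+\Psi_m\big(U/t^2-R^2\bar U\big)\Psi_m^{-1}
\]
glue to a holomorphic function $M(t)$ on $\C^*$. By Cauchy's estimate, $\Psi_m'=O(1/t)$ on closed subsectors. So $t^2M\to U$ at $0$, and $M$ is bounded at infinity. This gives the form \eqref{ttconn}. Finally $L_\g^T=-L_{-\g}$ implies $S_{m+3}=(S_m^T)^{-1}$. By uniqueness $Y_{m+3}(-t)=(Y_m(t)^T)^{-1}$, so $M(-t)=M(t)^T$. This is the stated symmetry of $V_N$ and $W_N$.
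\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD} (2)]
Set $\lambda=1$, and let $\pi_\xi\colon\A\to\C$ be $\pi_\infty$ followed by evaluation at $\xi\in\T_c$. Then $\pi_\xi(A_m)$ solves the problem of Proposition \ref{fixedProp} for $\B=\C$. Its $p$-components vanish, because $\pi_\xi$ kills odd elements. By (iv) the flows preserve $a_j^+a_j^-$ on $\{p=0\}$. So the value of $a_j^+a_j^-$ on $\pi_\xi(A_m)$ has no jumps, and it equals $1$ by Liouville's theorem. We may therefore define $X_m(t,\xi)\in\T$ by
\[
y_\alpha(X_m)=e^{-\Theta(\alpha)}\,\pi_\xi(A_m^\alpha).
\]
By (iv), in the coordinates $y_\alpha=e^{-\Theta(\alpha)}a^\alpha$ the field \eqref{field} becomes $[-,\sum_{Z(\g)\in\ell}\dt(\g)x_\g]$. Hence $G_m$ becomes $\bS(\Xi_m)$, and the $X_m$ solve the RH problem of radius $R$ at $\xi$.

By \eqref{formula} and Lemma \ref{wordLem},
\[
\big\|c_\beta\,\Psi^N_m\,y_\beta-\pi_\infty(A_m^\beta)\big\|\le8\cdot3^{|\beta|}\,n^{-2}
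\]
in $l^1(\Gamma)$, for all $t\in\Sigma_m$ and $R\ge R_0$. For fixed $\beta$ we have $c_\beta=1+O(N^{-2})$. Evaluating at $\xi$ and multiplying by $\sigma(\beta)$ gives the required estimate.
\end{proof}

\end{document}
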